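\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbV}{\mathbb V}
\newcommand{\sS}{\mathscr S}
\newcommand{\sH}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
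\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bI}{\boldsymbol I}
\newcommand{\bL}{\boldsymbol L}
\newcommand{\bP}{\boldsymbol P}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\wtH}{\widetilde H}
\newcommand{\whH}{\widehat H}
\newcommand{\vR}{\vec R}
\newcommand{\vphi}{\vec\phi}

\title{Orthogonalized Gradient Ascent for\\ Multi-Species Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang and Sellke that Lipschitz algorithms attain the threshold energy $\ALG$ in multi-species spherical spin glasses. In place of two stages of approximate message passing, we use a single iteration, which steps along the part of the gradient orthogonal to all previous iterates. At finite $N$, the energy gained in a step is exactly a weighted sum of chi variables plus a centered Gaussian of variance $O(N)$. No state evolution is needed, and the external field affects only the choice of step lengths.
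\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the energy that stable algorithms can reach in a multi-species spherical spin glass, whose Hamiltonian $H_N$ is a Gaussian random function on a product of high-dimensional balls. Huang and Sellke determined this energy in two papers. In \cite{HS23} they identified a value $\ALG$ that no algorithm with dimension-free Lipschitz dependence on the disorder can exceed. In \cite{HS24} they proved that $\ALG$ is attained, by developing state evolution for multi-species tensor approximate message passing (AMP) and applying it to a two-stage algorithm.

Our purpose is to prove the second result by an elementary argument. We replace AMP by an iteration whose overlaps are deterministic, exactly and not only in the limit. One covariance identity then gives the law of every step. The only outside facts used are Gaussian tail bounds, the size of a net of the sphere, and Kirszbraun's extension theorem.

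\subsection{Problem Description}

We use the setting of \cite{HS24}. The coordinates $\{1,\dots,N\}$ are partitioned into species $\cI_s$, indexed by $s\in\sS=\{1,\dots,r\}$, whose sizes satisfy $N_s/N\to\lambda_s>0$. Write $s(i)$ for the species of $i$, and $\bx_s$ for the $\cI_s$-block of $\bx\in\R^N$. The overlaps and the state space are
\[
R_s(\bx,\by)=\frac{\la\bx_s,\by_s\ra}{\lambda_sN},\qquad
\vR=(R_s)_{s\in\sS},\qquad
\cB_N=\{\bx\in\R^N: R_s(\bx,\bx)\le1\ \ \forall s\in\sS\}.
\]
For tensors $A\in(\R^\sS)^{\otimes p}$ and $\bT\in(\R^N)^{\otimes p}$, let $(A\diamond\bT)_{i_1,\dots,i_p}=A_{s(i_1),\dots,s(i_p)}T_{i_1,\dots,i_p}$.

The parameters of the model are a field $\vec h\in\R_{\ge0}^\sS$ and symmetric tensors $\Gamma^{(p)}=(\gamma_{s_1,\dots,s_p})$, $p\ge 2$, with non-negative entries and $\sum_p2^p\|\Gamma^{(p)}\|_\infty<\infty$. Let $\bh=\vec h\diamond\mathbf 1$, and let the tensors $\bG^{(p)}\in(\R^N)^{\otimes p}$ have independent standard Gaussian entries. The Hamiltonian is
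\[
H_N(\bx)=\la\bh,\bx\ra+\wtH_N(\bx),\qquad
\wtH_N(\bx)=\sum_{p\ge2}N^{-(p-1)/2}\la\Gamma^{(p)}\diamond\bG^{(p)},\bx^{\otimes p}\ra .
\]
Its covariance is
\begin{equation}\label{eq:cov}
\E\,\wtH_N(\bx)\wtH_N(\by)=N\xi(\vR(\bx,\by)),\qquad
\xi(\vec x)=\sum_{p\ge2}\sum_{s_1,\dots,s_p}\gamma^2_{s_1,\dots,s_p}\prod_{j=1}^p\lambda_{s_j}x_{s_j}.
\end{equation}
Set $\xi^s=\lambda_s^{-1}\partial_{x_s}\xi$ and $\vec\xi=(\xi^s)_{s\in\sS}$. Each $\xi^s$ is a power series with non-negative coefficients and no constant term.

The space $\sH_N$ of Hamiltonians carries the $\ell^2$ distance, possibly infinite, between the arrays $(\bG^{(p)})_{p\ge2}$. Lipschitz constants of maps $\sH_N\to\cB_N$ refer to this distance and to the Euclidean distance on $\cB_N$.

\subsection{The Value $\ALG$}

The formula for $\ALG$ in \cite{HS24} is stated under the following standing assumption. We adopt it too, and remove it in Subsection~\ref{sec:degenerate}.

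\begin{assumption}\label{as}
The model is \textbf{non-degenerate}: all entries of $\Gamma^{(2)}$ and $\Gamma^{(3)}$ are positive.
\end{assumption}

\begin{definition}
A point $\vec y\in(0,1]^\sS$ is \textbf{super-solvable} if
\begin{equation}\label{eq:solvable}
\la\vec u,\nabla^2\xi(\vec y)\,\vec u\ra\le\sum_{s\in\sS}\lambda_s\frac{\xi^s(\vec y)+h_s^2}{y_s}\,u_s^2
\qquad\text{for all }\vec u\in\R^\sS.
\end{equation}
The origin is also declared super-solvable. A \textbf{feasible path} is a coordinate-wise strictly increasing $C^1$ function $\Phi:[q_1,1]\to[0,1]^\sS$, with $q_1\in[0,1]$, such that $\Phi(q_1)$ is super-solvable. Its value is
\begin{equation}\label{eq:A}
\bbA(\Phi)=\sum_{s\in\sS}\lambda_s\left[\sqrt{\Phi_s(q_1)\big(\xi^s(\Phi(q_1))+h_s^2\big)}+\int_{q_1}^1\sqrt{\Phi_s'(q)\,(\xi^s\circ\Phi)'(q)}\,\mathrm dq\right].
\end{equation}
\end{definition}

If $\vec 1$ is super-solvable, then $\ALG=\sum_s\lambda_s\sqrt{\xi^s(\vec1)+h_s^2}$, which is the value of the one-point path with $q_1=1$ and $\Phi(1)=\vec1$. Otherwise $\ALG$ is the maximum of $\bbA$ over \emph{pseudo-maximizers} \cite[Definition 2.1]{HS24}. These are feasible paths that also satisfy a normalization, boundary conditions and a second-order differential equation. We will attain $\bbA(\Phi)$ for every feasible path, so the additional conditions play no role.

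\begin{theorem}[{\cite[Theorem 1]{HS24}}]\label{thm:main}
For every $\eps>0$ there are a constant $c=c(\eps)>0$ and $O_\eps(1)$-Lipschitz maps $\cA_N:\sH_N\to\cB_N$ such that
\[
\bbP\big[H_N(\cA_N(H_N))/N\ge\ALG-\eps\big]\ge1-e^{-cN}.
\]
\end{theorem}

We deduce Theorem~\ref{thm:main} from a discrete statement. Write $\vec x\prec\vec y$ if $x_s<y_s$ for every $s$, and $\vec x\preceq\vec y$ if $x_s\le y_s$ for every $s$.

\begin{definition}
A \textbf{schedule} $\phi$ is a finite sequence $\vec0=\vphi^{\,0}\prec\vphi^{\,1}\prec\dots\prec\vphi^{\,m}\preceq\vec1$ with $m\ge1$. Its increments and its value are
\begin{gather}
a_{k,s}=\phi^k_s-\phi^{k-1}_s,\qquad b_{k,s}=\xi^s(\vphi^{\,k})-\xi^s(\vphi^{\,k-1}),\notag\\
\bbV(\phi)=\sum_{s\in\sS}\lambda_s\left[h_s\sqrt{a_{1,s}}+\sum_{k=1}^{m-1}\sqrt{a_{k+1,s}\,b_{k,s}}\right].\label{eq:V}
\end{gather}
\end{definition}

\begin{theorem}\label{thm:schedule}
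For every schedule $\phi$ and $\eps>0$ there are a constant $c=c(\phi,\eps)>0$ and $O_{\phi,\eps}(1)$-Lipschitz maps $\cA_N:\sH_N\to\cB_N$ such that
\[
\bbP\big[H_N(\cA_N(H_N))/N\ge\bbV(\phi)-\eps\big]\ge1-e^{-cN}.
\]
\end{theorem}

Formula \eqref{eq:V} describes the algorithm. Step $k$ creates a new gradient component, orthogonal to the past, with variance $b_{k,s}$ per coordinate in species $s$. Step $k+1$ moves along this component by a squared distance $a_{k+1,s}$ per coordinate. The two terms of \eqref{eq:A} arise from \eqref{eq:V} as a telescoping sum and a Riemann sum. The algorithm is as efficient as AMP: outside an event of probability $e^{-cN}$, its output is computed from $m$ gradients of a bounded-degree truncation of $H_N$ and $O(m^2N)$ further operations.

Optimizing a spin glass by orthogonal steps from the origin is an idea of Subag \cite{Sub21}, who stepped along extreme eigenvectors of the Hessian. A multi-species version with a schedule of radii is described in \cite[Section 1.1]{HS23}, where it is noted that such algorithms are not obviously Lipschitz. Steps built from gradient increments come from Montanari's incremental AMP \cite{Mon19,AMS21}. This was combined with a first stage in the style of Bolthausen \cite{Bol14} in \cite{Sel24,HS24}, and the latter is the only earlier proof of Theorem~\ref{thm:main} that we know. See \cite{Mon26,Sub26} for surveys.

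Our analysis uses the Gaussian conditioning technique of \cite{Bol14}. Conditioning is combined with projections away from past iterates in the ``long AMP'' of \cite{BMN20}, and gives limit theorems for general gradient span algorithms in \cite{BD24}. For one species, quadratic $H_N$ and no field, our step directions are the Lanczos basis, and the chi variables below are those of the tridiagonal model of the GOE \cite{Tro84,DE02}. The recursion \eqref{eq:alpha} is a perturbation of the overlap recursion in \cite[Section 2.3]{HS24}. Proving the Lipschitz bound on a good event and then extending follows \cite[Section 8]{HS21}. What we add is the observation that, with prescribed step lengths, the projected gradient has an exact law and attains both terms of \eqref{eq:A}. We do not treat the results on approximate critical points in \cite[Section 3]{HS24}, which are separate from Theorem~\ref{thm:main}.

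\subsection{Notations}

Bold letters denote vectors, matrices and tensors whose size grows with $N$, and arrows denote vectors in $\R^\sS$. The norm $\|\cdot\|$ is Euclidean, and $\|\bT\|_\op$ is the maximum of $|\la\bT,\bu^1\otimes\dots\otimes\bu^p\ra|$ over unit vectors. Since $\sum_s\lambda_s=1$, every $\bx\in\cB_N$ has $\|\bx\|\le\sqrt N$. The constants $C,c>0$ may change from line to line and depend on anything fixed, but not on $N$. Unless stated otherwise, $N$ is sufficiently large.

\section{Achieving Energy $\ALG$}

We first prove Theorem~\ref{thm:schedule} and then choose the schedule. Fix a schedule $\phi$; by Assumption~\ref{as}, all $b_{k,s}$ are positive. Until the proof of Theorem~\ref{thm:schedule} we suppose that $\Gamma^{(p)}=0$ for $p>D$. Then $\wtH_N$ is a polynomial that depends linearly on a finite-dimensional standard Gaussian vector $\bg=(\bG^{(p)})_{2\le p\le D}\in\R^n$.

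\subsection{Definition of the Iteration}

Start from $\bx^0=\mathbf 0$ and $\bz^0=\mathbf 1$. For $k=1,\dots,m$ set
\begin{equation}\label{eq:iteration}
\bx^k_s=\bx^{k-1}_s+\sqrt{\lambda_sN a_{k,s}}\;\frac{\bz^{k-1}_s}{\|\bz^{k-1}_s\|}\quad(s\in\sS),
\qquad
\bz^k=\bP_k\nabla H_N(\bx^k).
\end{equation}
Here $\bP_k$ is the orthogonal projection onto
\[
\{\bv\in\R^N:\vR(\bv,\bx^j)=\vec0\text{ for all }j\le k\}.
\]
It is block diagonal, and its block $\bP_{k,s}$ projects onto the orthogonal complement of $\bx^1_s,\dots,\bx^k_s$ in $\R^{\cI_s}$. If $\bz^k_s=0$, which will turn out to have probability zero, the next step uses the first non-zero column of $\bP_{k,s}$ as its direction.

Within each species, the steps are orthogonal and have prescribed lengths. Hence $\bP_{k,s}$ has rank $N_s-k$, and
\begin{equation}\label{eq:overlaps}
\vR(\bx^j,\bx^k)=\vphi^{\,\min(j,k)}.
\end{equation}
In particular all iterates lie in $\cB_N$.

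Next, $\bP_k\nabla H_N(\bx^{k-1})=0$. For $k=1$ this holds because $\nabla H_N(\mathbf 0)=\bh$ and $\bh_s$ is a multiple of $\bx^1_s$. For $k\ge2$ we have $\bP_k=\bP_k\bP_{k-1}$, so the vector in question is $\bP_k\bz^{k-1}$, and $\bz_s^{k-1}$ is a multiple of $\bx^k_s-\bx_s^{k-1}$. Therefore
\begin{equation}\label{eq:z}
\bz^k=\bP_k\big(\nabla\wtH_N(\bx^k)-\nabla\wtH_N(\bx^{k-1})\big),\qquad 1\le k\le m.
\end{equation}

Finally, let
\begin{equation}\label{eq:rho}
\rho_k=\wtH_N(\bx^k)-\wtH_N(\bx^{k-1})-\la\nabla\wtH_N(\bx^{k-1}),\bx^k-\bx^{k-1}\ra
\end{equation}
be the Taylor remainder of step $k$; it is the same for $H_N$ as for $\wtH_N$. For $k\ge1$ the step $\bx^{k+1}-\bx^k$ lies in the range of $\bP_k$, so its inner product with $\nabla H_N(\bx^k)$ equals its inner product with $\bz^k$. Summing over the steps gives the identity
\begin{equation}\label{eq:energy}
H_N(\bx^m)=\sum_{s\in\sS}\sqrt{\lambda_sN}\left[h_s\sqrt{N_s\,a_{1,s}}+\sum_{k=1}^{m-1}\sqrt{a_{k+1,s}}\,\|\bz^k_s\|\right]+\sum_{k=1}^m\rho_k .
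\end{equation}

\subsection{Review of Gaussian Conditioning}

The following standard lemma lets us treat adaptively chosen points as deterministic.

\begin{lemma}\label{lem:conditioning}
Let $\bg\sim\cN(0,\bI_n)$. Let $\bL_0,\bL_1,\dots$ be random matrices with $n$ columns, such that $\bL_k$ is measurable with respect to $\cF_k=\sigma(\bL_j\bg:j<k)$. If $\bB$ is an $\cF_k$-measurable matrix with $\bB\bL_j^\top=0$ for all $j<k$, then $\bB\bg\sim\cN(0,\bB\bB^\top)$ conditionally on $\cF_k$.
\end{lemma}

\begin{proof}
Let $\bQ_k$ be the orthogonal projection onto $\bigcap_{j<k}\ker\bL_j$. Since $\bB=\bB\bQ_k$, it suffices to show that $\bQ_k\bg\sim\cN(0,\bQ_k)$ given $\cF_k$. This is clear for $k=0$; assume it for $k$.

The vector $(\bI-\bQ_k)\bg$ is the projection of $\bg$ onto the span of the rows of $\bL_0,\dots,\bL_{k-1}$, so it is $\cF_k$-measurable. Hence $\cF_{k+1}$ is generated by $\cF_k$ and $\bL_k\bQ_k\bg$. Given $\cF_k$, the matrices $\bL_k,\bQ_k,\bQ_{k+1}$ are fixed, and the vectors $\bL_k\bQ_k\bg$ and $\bQ_{k+1}\bg=\bQ_{k+1}\bQ_k\bg$ are jointly Gaussian with cross-covariance $\bL_k\bQ_k\bQ_{k+1}=\bL_k\bQ_{k+1}=0$. So they are conditionally independent, and the second still has law $\cN(0,\bQ_{k+1})$ given $\cF_{k+1}$.
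\end{proof}

\subsection{The Law of Each Step}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:law}
For $1\le k\le m$ and $s\in\sS$, conditionally on $\cF_k=\sigma(\nabla\wtH_N(\bx^j):j<k)$:
\begin{enumerate}
\item[(a)] $\bz_s^k\sim\cN(0,b_{k,s}\bP_{k,s})$, and so $\|\bz^k_s\|^2\sim b_{k,s}\,\chi^2_{N_s-k}$;
\item[(b)] $\rho_k$ is a centered Gaussian with variance at most $CN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $\bx^0,\dots,\bx^k$ are $\cF_k$-measurable. We have $\nabla\wtH_N(\bx^j)=\bL_j\bg$, with $\bL_j$ a function of $\bx^j$. By \eqref{eq:z} and \eqref{eq:rho}, both $\bz^k$ and $\rho_k$ have the form $\bB\bg$ with $\bB$ a function of $\bx^0,\dots,\bx^k$. To apply Lemma~\ref{lem:conditioning} we need $\bB\bL_j^\top$ and $\bB\bB^\top$, which are covariances with these points held fixed. So let $\whH$ be an independent copy of $\wtH_N$, and let $\widehat\E$ average over $\whH$ only. Define $\widehat\bz$ and $\widehat\rho$ by \eqref{eq:z} and \eqref{eq:rho}, at the same points but with $\whH$ in place of $\wtH_N$. We must check that they are uncorrelated with $\nabla\whH(\bx^j)$ for $j<k$, and compute their covariances.

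Differentiating \eqref{eq:cov} in $\by$ gives $\widehat\E[\whH(\bx)\nabla\whH(\by)]=\vec\xi(\vR(\bx,\by))\diamond\bx$. Thus if $\vR(\bv,\by)=\vec0$, then
\[
\widehat\E\big[\whH(\bx+t\bv)\,\nabla\whH(\by)\big]=\vec\xi(\vR(\bx,\by))\diamond(\bx+t\bv),\qquad t\in\R .
\]
The right side is affine in $t$. Its derivative at $t=0$ and its (vanishing) Taylor remainder at $t=1$ give, whenever $\vR(\bv,\by)=\vec0$,
\begin{align}
\widehat\E\big[\la\nabla\whH(\bx),\bv\ra\,\nabla\whH(\by)\big]&=\vec\xi(\vR(\bx,\by))\diamond\bv,\label{eq:first}\\
\widehat\E\big[\big(\whH(\bx+\bv)-\whH(\bx)-\la\nabla\whH(\bx),\bv\ra\big)\nabla\whH(\by)\big]&=0.\label{eq:second}
\end{align}

For (a), take $\bv$ in the range of $\bP_k$ and $j\le k$. By \eqref{eq:first} and \eqref{eq:overlaps},
\[
\widehat\E\big[\la\widehat\bz,\bv\ra\nabla\whH(\bx^j)\big]
=\Big(\vec\xi(\vphi^{\,j})-\vec\xi(\vphi^{\,\min(j,k-1)})\Big)\diamond\bv
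=\begin{cases}0,&j<k,\\ (b_{k,s})_{s\in\sS}\diamond\bv,&j=k.\end{cases}
\]
Since $\widehat\bz$ lies in the range of $\bP_k$, the first case shows that it is uncorrelated with the earlier gradients. Subtracting the case $j=k-1$ from the case $j=k$ and applying $\bP_k$ gives $\widehat\E[\la\widehat\bz,\bv\ra\,\widehat\bz]=(b_{k,s})_{s\in\sS}\diamond\bv$. So $\widehat\bz_s$ has covariance $b_{k,s}\bP_{k,s}$.

For (b), apply \eqref{eq:second} with $\bx=\bx^{k-1}$, $\bv=\bx^k-\bx^{k-1}$ and $\by=\bx^j$ for $j<k$. This shows that $\widehat\rho$ is uncorrelated with the earlier gradients. Each of the three terms of $\widehat\rho$ has variance at most $CN$: the first two by \eqref{eq:cov}, and the third by \eqref{eq:first} with $\by=\bx$.
\end{proof}

\begin{corollary}\label{cor:energy}
Fix $\delta\in(0,1/2]$. With probability at least $1-e^{-cN}$,
\begin{equation}\label{eq:z-large}
\|\bz^k_s\|\ge(1-\delta)\sqrt{\lambda_sNb_{k,s}}\qquad\text{for all }1\le k\le m,\ s\in\sS,
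\end{equation}
and $H_N(\bx^m)/N\ge(1-\delta)\bbV(\phi)-m\delta$.
\end{corollary}

\begin{proof}
Recall that $\bbP[|\chi_d-\sqrt d|\ge t]\le2e^{-ct^2}$ for an absolute constant $c>0$ \cite[Theorem 3.1.1]{Ver18}, and that $(N_s-k)/N\to\lambda_s$. By Lemma~\ref{lem:law} and a union bound, \eqref{eq:z-large} and the bounds $|\rho_k|\le\delta N$ all hold with probability at least $1-e^{-cN}$. Substitute them into \eqref{eq:energy}.
\end{proof}

\subsection{Lipschitz Dependence on the Disorder}

\begin{lemma}\label{lem:lipschitz}
There is a set $K_N\subseteq\R^n$ with $\bbP[\bg\in K_N]\ge1-e^{-cN}$ on which $\bg\mapsto\bx^m$ is $C$-Lipschitz.
\end{lemma}

\begin{proof}
Write $\bT_p=\Gamma^{(p)}\diamond\bG^{(p)}$. Let $K_N$ be the set on which \eqref{eq:z-large} holds with $\delta=1/2$ and $\|\bT_p\|_\op\le C_0\sqrt N$ for $2\le p\le D$. The unit sphere has a $\frac1{2p}$-net of size at most $(1+4p)^N$ \cite[Corollary 4.2.13]{Ver18}. Moving one argument at a time to the net shows that $\|\bT_p\|_\op$ is at most twice the maximum of $|\la\bT_p,\bu^1\otimes\dots\otimes\bu^p\ra|$ over net points. Each of these inner products is a centered Gaussian with variance at most $\|\Gamma^{(p)}\|_\infty^2$. For a large constant $C_0$, a union bound and Corollary~\ref{cor:energy} give $\bbP[\bg\in K_N]\ge1-e^{-cN}$.

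Let $\bg,\bar\bg\in K_N$, and mark with a bar the objects built from $\bar\bg$. For a unit vector $\bu$, the number $\la\nabla\wtH_N(\bx),\bu\ra$ is a sum of boundedly many terms $N^{-(p-1)/2}\la\bT_p,\bx\otimes\dots\otimes\bu\otimes\dots\otimes\bx\ra$. Also $\|\bT_p-\bar\bT_p\|_\op\le\|\Gamma^{(p)}\|_\infty\|\bg-\bar\bg\|$. Changing one factor at a time, we obtain for all $\bx,\bar\bx\in\cB_N$ that
\begin{equation}\label{eq:smooth}
\|\nabla H_N(\bx)\|\le C\sqrt N,\qquad
\|\nabla H_N(\bx)-\nabla\bar H_N(\bar\bx)\|\le C\big(\|\bx-\bar\bx\|+\|\bg-\bar\bg\|\big).
\end{equation}

Set $d_k=\|\bg-\bar\bg\|+\max_{j\le k}\|\bx^j-\bar\bx^j\|$. Since $\bx^1$ is deterministic, $d_1=\|\bg-\bar\bg\|$. The matrix $\bI-\bP_{k,s}$ is the sum of the rank-one projections onto the steps $\bx^j_s-\bx^{j-1}_s$, $j\le k$, whose lengths are deterministic and of order $\sqrt N$. Hence $\|\bP_k-\bar\bP_k\|_\op\le Cd_k/\sqrt N$, and \eqref{eq:smooth} gives $\|\bz^k-\bar\bz^k\|\le Cd_k$. By \eqref{eq:z-large},
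\[
\left\|\frac{\bz^k_s}{\|\bz_s^k\|}-\frac{\bar\bz^k_s}{\|\bar\bz^k_s\|}\right\|
\le\frac{2\|\bz^k_s-\bar\bz^k_s\|}{\|\bz^k_s\|}\le\frac{Cd_k}{\sqrt N}.
\]
So \eqref{eq:iteration} yields $d_{k+1}\le Cd_k$, and therefore $d_m\le C^m\|\bg-\bar\bg\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
Now let $\xi$ have arbitrary degree. The value \eqref{eq:V} involves $\vec\xi$ at finitely many points, so we can choose $D\ge3$ such that deleting the terms of degree above $D$ lowers $\bbV(\phi)$ by at most $\eps/3$. Run \eqref{eq:iteration} on the truncated Hamiltonian $H_N^{\le D}$.

Kirszbraun's theorem \cite{Kir34} states that a Lipschitz map from a subset of $\R^n$ to $\R^N$ extends to all of $\R^n$ with the same constant. Extend $\bg\mapsto\bx^m$ from $K_N$ in this way, and compose with the nearest-point projection onto the convex set $\cB_N$, which is $1$-Lipschitz. This defines a $C$-Lipschitz map $\cA_N:\sH_N\to\cB_N$ that depends only on $\bg$ and equals $\bx^m$ on $K_N$. By Corollary~\ref{cor:energy} with $\delta$ small, with probability at least $1-e^{-cN}$,
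\[
H_N^{\le D}(\cA_N(H_N))/N\ge\bbV(\phi)-2\eps/3 .
\]
The process $H_N-H_N^{\le D}$ is independent of $\bg$. Given $\bg$, its value at $\cA_N(H_N)$ is thus a centered Gaussian with variance at most $N\xi(\vec1)$, and is at least $-\eps N/3$ with probability at least $1-e^{-cN}$. This proves the theorem for large $N$. For each of the finitely many other $N$, a constant non-zero output has a non-degenerate Gaussian energy. It therefore succeeds with positive probability, and it suffices to decrease $c$.
\end{proof}

\subsection{Choosing the Schedule}

What remains does not involve $N$ or any randomness.

\begin{proposition}\label{prop:schedule}
Every feasible path $\Phi$ satisfies $\bbA(\Phi)\le\sup_\phi\bbV(\phi)$, where the supremum is over schedules.
\end{proposition}

\begin{proof}
Let $\vec y=\Phi(q_1)$. We first obtain the term of \eqref{eq:A} outside the integral, which vanishes if $\vec y=\vec0$. So suppose $\vec y\succ\vec0$. Fix $\eta>0$ and define, starting from $\vphi^{\,0}=\vec0$,
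\begin{equation}\label{eq:alpha}
\phi^{k+1}_s=\kappa_s\big(\xi^s(\vphi^{\,k})+h_s^2+\eta\big),\qquad
\kappa_s=\frac{y_s}{\xi^s(\vec y)+h_s^2+\eta}.
\end{equation}
This recursion preserves the order $\prec$ and has $\vec y$ as a fixed point. Hence $\vec0\prec\vphi^{\,1}\prec\vphi^{\,2}\prec\dots\prec\vec y$, and the sequence converges to a fixed point $\vec w\preceq\vec y$. The difference $\vec u=\vec y-\vec w\succeq\vec0$ satisfies $u_s=\kappa_s(\xi^s(\vec y)-\xi^s(\vec w))$. The entries of $\nabla^2\xi$ are non-decreasing on $[0,1]^\sS$, so
\[
\sum_{s\in\sS}\lambda_s\frac{\xi^s(\vec y)+h_s^2+\eta}{y_s}\,u_s^2
=\la\vec u,\nabla\xi(\vec y)-\nabla\xi(\vec w)\ra
\le\la\vec u,\nabla^2\xi(\vec y)\,\vec u\ra .
\]
Since $\eta>0$, comparison with \eqref{eq:solvable} forces $\vec u=\vec0$. Thus $\vphi^{\,k}\to\vec y$.

By \eqref{eq:alpha} we have $a_{1,s}=\kappa_s(h_s^2+\eta)$ and $a_{k+1,s}=\kappa_sb_{k,s}$. The sum \eqref{eq:V} therefore telescopes:
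\[
\bbV(\vphi^{\,0},\dots,\vphi^{\,m})=\sum_{s\in\sS}\lambda_s\sqrt{\kappa_s}\,\Big(h_s\sqrt{h_s^2+\eta}+\xi^s(\vphi^{\,m-1})\Big).
\]
As $m\to\infty$ and then $\eta\to0$, this tends to $\sum_s\lambda_s\sqrt{y_s(\xi^s(\vec y)+h_s^2)}$. If $q_1=1$, we are done.

If $q_1<1$, let $q_1=t_0<\dots<t_\ell=1$ be equally spaced. Append $\Phi(t_0),\dots,\Phi(t_\ell)$ to the schedule above, which is allowed since $\vphi^{\,m}\prec\vec y=\Phi(t_0)$. (If $\vec y=\vec0$, use these points alone.) This keeps all existing terms of \eqref{eq:V} and adds non-negative ones, among them
\[
\sum_{s\in\sS}\lambda_s\sum_{i=1}^{\ell-1}\sqrt{\big(\Phi_s(t_{i+1})-\Phi_s(t_i)\big)\big(\xi^s(\Phi(t_i))-\xi^s(\Phi(t_{i-1}))\big)} .
\]
Because $\Phi$ is $C^1$, the $i$-th square root equals $\frac{1-q_1}{\ell}\big(\sqrt{\Phi_s'(t_i)(\xi^s\circ\Phi)'(t_i)}+o(1)\big)$ as $\ell\to\infty$, uniformly in $i$. So the sum converges to the integral term of \eqref{eq:A}.
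\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases of its definition, $\ALG$ is the value of a feasible path. Proposition~\ref{prop:schedule} gives a schedule with $\bbV(\phi)\ge\ALG-\eps/2$. Apply Theorem~\ref{thm:schedule} to it with error $\eps/2$.
\end{proof}

\section{Extensions}

\subsection{Degenerate Models}\label{sec:degenerate}

Without Assumption~\ref{as}, $\ALG$ is the continuous extension in $\xi$ of the value above \cite[Sections 1.1--1.2]{HS23}. Theorem~\ref{thm:main} then still holds for large $N$, as follows.

For large $N$, the proof of Theorem~\ref{thm:schedule} used Assumption~\ref{as} only to ensure that $b_{k,s}>0$. This remains true for every species such that $\xi^s$, after truncation, is not identically zero. If $\xi^s\equiv0$, then $\wtH_N$ does not involve species $s$, and $\bz^k_s=0$ for $k\ge1$. By the rule following \eqref{eq:iteration}, the blocks $\bx^k_s$ are then deterministic, so they contribute nothing to $d_k$ in Lemma~\ref{lem:lipschitz}. The rest of the proof is unchanged.

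It remains to check that $\sup_\phi\bbV(\phi)\ge\ALG$. Add $\theta>0$ to every $\gamma^2_{s_1,\dots,s_p}$ with $p\in\{2,3\}$, obtaining a non-degenerate model $\xi+\zeta$. The inequality $\sqrt{b+b'}\le\sqrt b+\sqrt{b'}$ and Cauchy--Schwarz give, uniformly over schedules,
\[
\bbV_{\xi+\zeta}(\phi)\le\bbV_\xi(\phi)+\sum_{s\in\sS}\lambda_s\sqrt{\zeta^s(\vec1)}=\bbV_\xi(\phi)+O(\sqrt\theta).
\]
Apply Proposition~\ref{prop:schedule} to $\xi+\zeta$ and let $\theta\to0$.

\subsection{A Discrete Formula for $\ALG$}

The hardness theorem \cite[Theorem 1]{HS23}, which was not used above, states that for fixed $\tau,\eps>0$ and large $N$, any $\tau$-Lipschitz $\cA_N:\sH_N\to\cB_N$ has $H_N(\cA_N(H_N))/N\ge\ALG+\eps$ with probability at most $e^{-cN}$. Together with Theorem~\ref{thm:schedule}, it shows that $\bbV(\phi)\le\ALG$ for every schedule. Since we have proved that $\sup_\phi\bbV(\phi)\ge\ALG$, we obtain a formula for the threshold with no case distinction or solvability condition.

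\begin{corollary}
For every $(\xi,\vec h,\vec\lambda)$, we have $\ALG=\sup_\phi\bbV(\phi)$.
\end{corollary}

\end{document}
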